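\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Uniform Concentration of Cell Counts,\\ with Application to VC Packing Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, on the exponential scale, how many nearly orthogonal functions a class of VC dimension $d$ can contain. Gottlieb, Kontorovich and Mossel placed this number between $2^d$ and roughly $4^d$. We show that the correct base is $2$: for every $\eta>0$ there is a $\gamma>0$ such that, for large $d$, every $(1/2-\gamma)$-separated class of VC dimension $d$ has at most $(2+\eta)^d$ members. More generally, for $0<p\le 1/2$, the correct base for nearly equidistant packings at distance $2p(1-p)$ is $1/p$. Both results follow from a concentration bound. If slightly more than $p^{-k}$ sets of measure about $p$ are pairwise nearly independent, then there are $k$ points on which all $2^k$ membership patterns occur with nearly their expected frequencies, again on the exponential scale. The tolerance for dependence does not shrink with $k$. A random construction gives matching lower bounds.
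\end{abstract}

\section{Introduction}

Packing numbers of Vapnik--Chervonenkis classes have been a basic tool of empirical process theory since the work of Dudley \cite{dudley}. Write $M(\delta,d)$ for the largest size of a class of binary functions on a probability space that has VC dimension at most $d$, and in which any two members disagree with probability at least $\delta$. Haussler \cite{haussler} proved that
\begin{equation}\label{eq:haussler}
M(\delta,d)\le e\,(d+1)\left(\frac{2e}{\delta}\right)^d,
\end{equation}
and asked for the best constant in place of $2e$. The range $\delta\approx 1/2$ is of special interest, because there a packing is a nearly orthogonal family, and the size of such families governs learning from statistical queries \cite{blum}. In this range \eqref{eq:haussler} grows like $(4e)^d$. Gottlieb, Kontorovich and Mossel \cite{gkm} lowered the base to $4$, while the parity functions on $\{0,1\}^d$ show that it is at least $2$. In this paper we close that gap.

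\paragraph{Theoretical framework.}
Any $k$ points divide a class into $2^k$ \emph{cells}, one for each pattern of values, and the points are shattered when no cell is empty. If the functions are nearly orthogonal, then a second moment computation describes a typical cell. Shattering, however, is decided by the smallest cell, whose identity depends on the points. We therefore look for a bound that holds for all cells at once, at essentially the class size that would be needed for a single one.

\paragraph{Main results.}
We consider classes whose members take the value $1$ with probability about $p\le 1/2$ and are pairwise nearly independent. We show that, as soon as the size of the class exceeds $p^{-k}$ by a small exponential factor, there are $k$ points on which every cell has its nominal size up to a small exponential factor. From this we deduce that
\[
\lim_{\delta\uparrow 1/2}\ \limsup_{d\to\infty} M(\delta,d)^{1/d}=\lim_{d\to\infty}M(1/2,d)^{1/d}=2 .
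\]
At a general distance $\delta=2p(1-p)$, we find that the exact base is $1/p=2(1-p)/\delta$ for packings whose mean distance is close to their minimum distance. For such packings, the answer to Haussler's question is therefore $2$. For unrestricted packings at a fixed distance $\delta<1/2$, we show that the base is at least $1/p$, but we do not prove a matching upper bound.

\paragraph{Outline.}
Section \ref{sec:conc} states the concentration bound and compares it with earlier work. Section \ref{sec:pack} draws the consequences for packing numbers. The concentration bound is proved in Section \ref{sec:theory}, and Section \ref{sec:lower} shows that our exponents cannot be improved. The appendix contains the remaining proofs.

\section{Uniform Concentration}\label{sec:conc}

Throughout, $(\X,P)$ is a probability space and $\F$ is a class of $N<\infty$ measurable functions $f:\X\to\{0,1\}$. We write $P[h]$ for the integral of $h$, and $\log$ for the natural logarithm.

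\subsection{A Review of Cells and Shattering}

\begin{defi}[Cells]
Given points $x_1,\dots,x_k\in\X$ and a pattern $b\in\{0,1\}^k$, the \emph{cell} of $b$ is
\[
\F_b=\{f\in\F: f(x_i)=b_i\text{ for } i=1,\dots,k\}.
\]
The points are \emph{shattered} if all $2^k$ cells are nonempty. The \emph{VC dimension} of $\F$ is the largest number of points that it shatters.
\end{defi}

We will use the Sauer--Shelah lemma \cite{sauer,shelah}: a family of more than $\binom{n}{\le t}=\sum_{i\le t}\binom ni$ subsets of an $n$-element set shatters some $t+1$ of the elements.

Fix $0<p\le 1/2$. We put $\pi(1)=p$ and $\pi(0)=1-p$, and we let $\pi(b)=\prod_i\pi(b_i)$ be the product measure on patterns of any length. If the values $f(x)$ were independent coin flips with success probability $p$, then the cell of $b$ would have expected size $N\pi(b)$. We keep only the pairwise part of this model, and only approximately.

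\begin{defi}[Quasirandom class]
Let $\phi_f=(f-p)/p$. The class $\F$ is \emph{$(p,\xi)$-quasirandom} if
\[
|P[\phi_f]|\le\xi\ \text{ for all } f\in\F,\qquad |P[\phi_f\phi_g]|\le \xi\ \text{ for all distinct } f,g\in\F .
\]
\end{defi}

\subsection{A Uniform Concentration Bound}

\begin{theo}\label{theo:main}
For every $0<p_0\le 1/2$ and $0<\theta\le 1/10$, there are $\xi>0$ and $k_0$ with the following property. Suppose that $k\ge k_0$, that $p_0\le p\le 1/2$, and that $\F$ is a $(p,\xi)$-quasirandom class of size
\begin{equation}\label{eq:size}
N\ge e^{10\theta k}\,p^{-k}.
\end{equation}
Then there are points $x_1,\dots,x_k\in\X$ such that
\begin{equation}\label{eq:main}
e^{-\theta k}\le \frac{|\F_b|}{N\pi(b)}\le e^{\theta k}\qquad\text{for all } b\in\{0,1\}^k .
\end{equation}
In particular, $\F$ has VC dimension at least $k$.
\end{theo}

In the coin-flipping model, the all-ones cell is likely to be empty unless $N$ is at least of order $p^{-k}$. Condition \eqref{eq:size} thus says that pairwise near-independence does as well as full independence, up to an arbitrarily small loss in the exponent. For our application it is essential that $\xi$ does not depend on $k$ or $N$, since a packing at distance $1/2-\gamma$ may have all its correlations of order $\gamma$, however large it is.

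\subsection{Uniform Concentration as Hashing}

If $x_1,\dots,x_k$ are drawn independently from $P$, then $f\mapsto(f(x_1),\dots,f(x_k))$ is a random hash function on $\F$, and the cells are its buckets. When $\F$ consists of linear functionals on $\mathbb{F}_2^u$ and $P$ is uniform, this is a random linear map. In that case Alon, Dietzfelbinger, Miltersen, Petrank and Tardos \cite{admpt} showed that all buckets are likely to be occupied once $N\ge Ck2^k$, and Dhar and Dvir \cite{dhardvir} obtained two-sided bounds on all bucket sizes. Those results are more precise than \eqref{eq:main}, but they rely on linearity.

Under our assumptions, one cannot expect random points to work. A quasirandom class may vanish identically on a set of measure of order $\xi$, and a large random sample will meet this set. Our proof uses random points to obtain a pool of candidates, and then shows that some $k$ of them satisfy \eqref{eq:main}.

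\subsection{Uniform vs.\ Mean-Square Bounds}

The base $4$ arises naturally from second moments. For $p=1/2$ and random points, the collision count that underlies the leftover hash lemma \cite{ill} gives
\[
\EE\Bigg[2^{-k}\sum_b\bigg(\frac{|\F_b|}{N2^{-k}}-1\bigg)^2\Bigg]\le (1+\xi)^k-1+\frac{2^k}{N}.
\]
An empty cell contributes only $2^{-k}$ to the left side. Even when $\xi=0$, this inequality excludes empty cells only for $N>4^k$. The argument of \cite{gkm} combines the same collision count on about $2k$ points with the Sauer--Shelah lemma. It tolerates a constant $\xi$, but again needs about $4^k$ functions.

The obstacle is the cost of a union bound over the cells. We avoid it by showing that a large high-order fluctuation in one cell has only two possible sources. The first is a single large coefficient, which is shared by all cells and needs no union bound over them. The second is a collection of many large terms that involve separate sample points, and this is unlikely enough to pay for the union bound.

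\section{Packing Numbers of VC Classes}\label{sec:pack}

We now turn to Haussler's problem. Let $\rho(f,g)=P(f\ne g)$.

\begin{defi}[Nearly equidistant packing]
The class $\F$ is a \emph{$(\delta,\gamma)$-packing} if
\[
\rho(f,g)\ge\delta-\gamma\ \text{ for all distinct } f,g\in\F,\qquad\text{and}\qquad \frac1{N^2}\sum_{f,g\in\F}\rho(f,g)\le\delta+\gamma .
\]
We write $M_\gamma(\delta,d)$ for the largest size of such a class of VC dimension at most $d$, over all probability spaces.
\end{defi}

Nothing is assumed here about the means $P[f]$. The parameter $p$ in the next result is determined by the distance alone.

\begin{theo}\label{theo:pack}
Let $0<p\le 1/2$ and $\delta=2p(1-p)$. For every $\eta>0$ there is a $\gamma>0$ such that, for all sufficiently large $d$,
\[
M_\gamma(\delta,d)\le e^{\eta d}\,p^{-d}.
\]
\end{theo}

If $\bar f$ is the average of the functions in $\F$, then the mean distance equals $2P[\bar f(1-\bar f)]$, which never exceeds $1/2$. At $\delta=1/2$ the second condition of the definition is therefore automatic, and $M_\gamma(1/2,d)=M(1/2-\gamma,d)$. In the other direction, the $2^d$ parity functions on the uniform cube $\{0,1\}^d$ have pairwise distance $1/2$ and VC dimension $d$. This gives the following result for unrestricted packings.

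\begin{coro}\label{coro:half}
For every $\eta>0$ there is a $\gamma>0$ such that, for all sufficiently large $d$,
\[
2^d\le M(1/2,d)\le M(1/2-\gamma,d)\le(2+\eta)^d .
\]
\end{coro}

The bound of \cite{gkm} in this range is $100\cdot 2^{\beta d}$, where $\beta\ge 2$ depends on the largest correlation and tends to $2$ as that correlation tends to $0$. Hu, Weinberger and Shayevitz \cite{hws} study the related problem in which $d$ is proportional to $|\X|$, and Hanneke and Shaeiri \cite{hs} give a new proof of a bound of the form \eqref{eq:haussler}, with a larger exponent. We know of no earlier result that identifies the base.

Corollary \ref{coro:half} has two useful reformulations. First, any sequence of binary codes, linear or not, with $N\to\infty$ words and relative distance at least $1/2-o(1)$ projects onto a full cube of dimension $(1-o(1))\log_2N$. Second, a maximal packing is a cover, so every class of large VC dimension $d$ is covered by $(2+\eta)^d$ balls of radius $1/2-\gamma$. The base $2$ is optimal here too, even with centers outside the class: by Parseval's identity, such a ball contains at most $1/(4\gamma^2)$ parity functions.

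\subsection{Proof Sketch}

In a $(\delta,\gamma)$-packing, Plotkin's averaging argument \cite{plotkin} is nearly tight. After we pass to a constant fraction of the class, this forces all large subclasses to have nearly the same average $\bar f$. We then restrict $P$ to a region where $\bar f$ is nearly constant and not much closer to $0$ or $1$ than $p$ is. Below, \emph{relabeling} means exchanging $0$ and $1$ on a fixed measurable subset of $\X$, for all functions at once. It affects neither distances nor shattering.

\begin{lemm}\label{lemm:reduce}
Let $0<p_0<p\le 1/2$, $\delta=2p(1-p)$ and $0<\xi\le 1$. There is a $\gamma>0$ with the following property. Every $(\delta,\gamma)$-packing of size $N\ge 4/\gamma^2$ has a subclass of size at least $\gamma^2N/6$ that, after relabeling, is $(q,\xi)$-quasirandom under some probability measure on $\X$, for some $q\in[p_0,1/2]$.
\end{lemm}

Theorem \ref{theo:pack} follows by applying Theorem \ref{theo:main} to this subclass with $k=d+1$. Full proofs are in Appendix \ref{app:pack}.

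\section{Theoretical Development}\label{sec:theory}

To prove Theorem \ref{theo:main}, we draw a pool of $n$ random points, where $n$ is a constant multiple of $k$, and view the normalized cell counts as polynomials in the pattern. Section \ref{sec:high} shows that, for most sets of $k$ points, the high-order part of this polynomial is uniformly small. Section \ref{sec:low} shows that a small cell then forces a single low-degree polynomial $Q$, defined on the whole pool, to be small on all patterns that extend the cell. If nearly every set of $k$ points had a small cell, then $Q$ would be small almost everywhere. This is impossible, because $Q$ has mean one and is nowhere very large.

\subsection{Notation}

We work under the hypotheses of Theorem \ref{theo:main}. Put
\[
\kappa=1/p_0\ge 2,\qquad n=\lceil 2\kappa\rceil k,\qquad r=\lceil 3/\theta\rceil .
\]
Three further constants are chosen in order, and depend only on $p_0$ and $\theta$. First, take an integer $m$ so large that, with $j=\lceil k/m\rceil$ and for all large $k$,
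\begin{equation}\label{eq:P1}
R:=(8\kappa^4)^{j+1}\binom{n}{\le j}\le e^{\theta k/2}.
\end{equation}
Next, take $\zeta>0$ so small that, with $s=\lceil\zeta k\rceil$ and for all large $k$,
\begin{equation}\label{eq:P2}
s\le j\qquad\text{and}\qquad\binom{k}{\le rs}\le\tfrac12\,e^{\theta k/m}.
\end{equation}
Both choices are possible because $\binom{u}{\le t}\le(eu/t)^t$ for $1\le t\le u$. Finally, take $0<\xi\le\theta$ so small that
\begin{equation}\label{eq:P3}
\xi^{\zeta}\kappa^4\le e^{-9\theta}\qquad\text{and}\qquad 4\,(8\xi/\theta^2)^{\theta/(2\log\kappa)}\le e^{-1}.
\end{equation}
From now on, $k$ is assumed to be large in terms of $p_0$ and $\theta$.

Let $X_1,\dots,X_n$ be independent draws from $P$, and write $[n]=\{1,\dots,n\}$. Given a pattern $b$, set $z_i=1$ if $b_i=1$ and $z_i=-p/(1-p)$ if $b_i=0$, and let $z_I=\prod_{i\in I}z_i$. Then $|z_i|\le1$, each $z_i$ has mean zero under $\pi$, and
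\[
|\phi_f|\le\kappa,\qquad 1+z_i\phi_f(X_i)=\frac{\mathbf 1\{f(X_i)=b_i\}}{\pi(b_i)}\in[0,\kappa].
\]
For disjoint sets $T,K\subseteq[n]$, define
\begin{equation}\label{eq:D}
D_{T,K}(b)=\frac1N\sum_{f\in\F}\ \prod_{i\in T}\big(1+z_i\phi_f(X_i)\big)\prod_{i\in K}\phi_f(X_i),\qquad \|D_{T,K}\|=\max_b|D_{T,K}(b)| .
\end{equation}
This depends on $b$ only through its restriction to $T$. The function $D_T=D_{T,\emptyset}$ is the normalized cell count in \eqref{eq:main} for the points indexed by $T$, and the numbers $D_{\emptyset,K}$ do not depend on $b$.

\begin{table}[t]
\centering
\caption{The main quantities in the proof.}
\begin{tabular}{|c|l|}
\hline
$N$, $k$, $n$ & Sizes of the class, of the desired point set, and of the pool\\
$j$ & Degree at which the cell counts are truncated\\
$r$, $s$ & Number of terms in a witness, and private points per term\\
$D_T$ & Normalized cell count on the points indexed by $T$\\
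$D_{T,K}$ & Coefficient of $z_K$ in $D_{T\cup K}$, as a polynomial in $(z_i)_{i\in K}$\\
$Q$, $R$ & Low-degree part of $D_{[n]}$, and a bound on its size\\
\hline
\end{tabular}
\end{table}

We record three elementary facts. Expanding the factors indexed by $V\subseteq T$ gives
\begin{equation}\label{eq:expand}
D_{T,K}(b)=\sum_{I\subseteq V}z_I\,D_{T\setminus V,\,K\cup I}(b).
\end{equation}
Averaging \eqref{eq:expand} over $(b_i)_{i\in V}$ under $\pi$ leaves only the term $I=\emptyset$, so
\begin{equation}\label{eq:mono}
\|D_{T',K}\|\le\|D_{T,K}\|\qquad\text{for } T'\subseteq T .
\end{equation}
Lastly, for fixed real weights $w_f$ and $U\subseteq[n]$, quasirandomness gives
\begin{equation}\label{eq:second}
\EE\Big(\sum_fw_f\prod_{i\in U}\phi_f(X_i)\Big)^2=\sum_{f,g}w_fw_g\,P[\phi_f\phi_g]^{|U|}\le\xi^{|U|}\Big(\sum_f|w_f|\Big)^2+\kappa^{2|U|}\sum_fw_f^2 .
\end{equation}

\subsection{Uniform Control of High-Order Terms}\label{sec:high}

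The upper bound in \eqref{eq:main} is the easier one, because a single point can increase a normalized cell count by at most a factor $\kappa$.

\begin{lemm}\label{lemm:upper}
If $|T|\le k$, then $\PP[\|D_T\|>e^{\theta k}]\le e^{-k}$.
\end{lemm}

By contrast, a single point can empty a cell. Our substitute for a lower tail bound is the following estimate.

\begin{prop}\label{prop:high}
If $T,J\subseteq[n]$ are disjoint, with $|T|\le k$ and $|J|=j$, then
\[
\PP\big[\|D_{T,J}\|>e^{-\theta k}\big]\le 4e^{-4\theta k}.
\]
\end{prop}

For the rest of this subsection, fix such sets $T$ and $J$. Split $T$ into blocks $V_1,\dots,V_m$ of size at most $j$, some of which may be empty, and put $\sigma=2^{-j-1}e^{-2\theta k}$.

\begin{defi}[Witness]
A \emph{witness} consists of a set $T'\subseteq T$, a pattern $b\in\{0,1\}^{T'}$, and sets $K_1,\dots,K_r$ with $J\subseteq K_a\subseteq J\cup(T\setminus T')$, such that
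\begin{enumerate}
\item[(i)] the sets $K_1,\dots,K_r$ coincide outside one of the blocks, and
\item[(ii)] each $K_a$ has at least $s$ elements that lie in none of the other $r-1$ sets.
\end{enumerate}
The witness is \emph{active} if $|D_{T',K_a}(b)|\ge\sigma$ for all $a=1,\dots,r$.
\end{defi}

The first of the next three lemmas is deterministic, and identifies the two sources of a large value. The other two show that each source is unlikely. Their use of separate sample points to multiply probabilities is in the spirit of the disjointness and sunflower arguments of Erd\H{o}s and Tetali \cite{et}.

\begin{lemm}\label{lemm:dich}
If $\|D_{T,J}\|>e^{-\theta k}$, then either $|D_{\emptyset,J\cup I}|>e^{-2\theta k}$ for some $I\subseteq T$, or some witness is active.
\end{lemm}

\begin{lemm}\label{lemm:single}
We have $\PP\big[\max_{I\subseteq T}|D_{\emptyset,J\cup I}|>e^{-2\theta k}\big]\le 2e^{-4\theta k}$.
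\end{lemm}

\begin{lemm}\label{lemm:witness}
For each witness, the probability that it is active and that $\|D_T\|\le e^{\theta k}$ is at most $(2^{-j}e^{-\theta k})^r$.
\end{lemm}

\begin{proof}[Proof of Proposition \ref{prop:high}]
There are at most $4^k$ choices of $(T',b,K_1)$, at most $m$ choices of the block in (i), and then at most $2^{jr}$ choices of $K_2,\dots,K_r$. By Lemmas \ref{lemm:upper}, \ref{lemm:dich}, \ref{lemm:single} and \ref{lemm:witness}, the probability in question is at most
\[
e^{-k}+2e^{-4\theta k}+m\,4^ke^{-\theta rk}.
\]
Since $\theta r\ge3$, the last term is at most $e^{-k}$ for large $k$. Also $e^{-k}\le e^{-4\theta k}$.
\end{proof}

\subsection{A Low-Degree Polynomial on the Pool}\label{sec:low}

The pool may have far more patterns than $\F$ has members, so we have no uniform control of $D_{[n]}$. We work with its low-degree part,
\[
Q(b)=\sum_{I\subseteq[n],\ |I|<j}z_I\,D_{\emptyset,I},\qquad b\in\{0,1\}^n .
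\]
Since $D_{\emptyset,\emptyset}=1$ and $|D_{\emptyset,I}|\le\kappa^{|I|}$, we have
\begin{equation}\label{eq:Q}
\sum_b\pi(b)Q(b)=1\qquad\text{and}\qquad\max_b|Q(b)|\le R .
\end{equation}
The next lemma transfers information from $k$ points to the whole pool.

\begin{lemm}\label{lemm:extend}
For every $T\subseteq[n]$ and $b\in\{0,1\}^n$,
\[
|Q(b)|\le R\,\max\Big\{D_T(b),\ \max_{J\subseteq[n],\,|J|=j}\|D_{T\setminus J,\,J}\|\Big\}.
\]
\end{lemm}

We also need a biased form of Pajor's lemma \cite{pajor}. For $p=1/2$ it is his statement that a family shatters at least as many sets as it has members, and the usual induction gives the general case.

\begin{lemm}\label{lemm:pajor}
Let $\B\subseteq\{0,1\}^n$, and let $S\subseteq[n]$ contain each index independently with probability $p\le1/2$. Then $\pi(\B)\le\PP[\B\text{ shatters }S]$.
\end{lemm}

\subsection{Proof of Theorem \ref{theo:main}}

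Call a $k$-element set $T\subseteq[n]$ \emph{good} if $\|D_T\|\le e^{\theta k}$ and $\|D_{T\setminus J,J}\|\le e^{-\theta k}$ for every $j$-element set $J\subseteq[n]$. By Lemma \ref{lemm:upper}, Proposition \ref{prop:high} and \eqref{eq:P1}, a given $T$ fails to be good with probability at most
\[
e^{-k}+4Re^{-4\theta k}\le e^{-3\theta k}.
\]
We may thus fix values of $X_1,\dots,X_n$ for which all but a fraction $e^{-3\theta k}$ of the $k$-element sets are good. It suffices to find a good $T$ with $\min_bD_T(b)\ge e^{-\theta k}$.

Suppose instead that every good $T$ has a pattern $b^T\in\{0,1\}^T$ with $D_T(b^T)<e^{-\theta k}$. Let $\B$ be the set of $b\in\{0,1\}^n$ that extend none of the patterns $b^T$. By Lemma \ref{lemm:extend},
\begin{equation}\label{eq:offB}
|Q(b)|\le Re^{-\theta k}\qquad\text{for all } b\notin\B .
\end{equation}
By construction, $\B$ shatters no set that contains a good set. Let $S$ be as in Lemma \ref{lemm:pajor}. Since $np\ge2k$, the Chernoff bound gives $\PP[|S|<k]\le e^{-k/4}$. Conditionally on $|S|\ge k$, a uniformly chosen $k$-element subset of $S$ is uniform among all $k$-element subsets of $[n]$, and it cannot be good if $\B$ shatters $S$. Lemma \ref{lemm:pajor} therefore yields
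\[
\pi(\B)\le e^{-k/4}+e^{-3\theta k}\le2e^{-\theta k}.
\]
Together with \eqref{eq:Q}, \eqref{eq:offB} and \eqref{eq:P1}, this gives
\[
1=\sum_b\pi(b)Q(b)\le R\,\pi(\B)+Re^{-\theta k}\le3e^{-\theta k/2},
\]
which is false for large $k$. \qed

\section{Lower Bounds}\label{sec:lower}

We finish by showing that the base $1/p$ in Theorems \ref{theo:main} and \ref{theo:pack} is optimal. When $1/p$ is a prime power, this can be seen from a classical example: the hyperplanes of a $d$-dimensional projective space over the field with $1/p$ elements, which have VC dimension $d$ (see \cite{amy}). Random sets on a small domain work for every $p$.

\begin{theo}\label{theo:lower}
Let $0<p\le1/2$, $\delta=2p(1-p)$ and $0<\gamma<\delta$. There is a $c>0$ such that, for every $d\ge1$, some class of $\lfloor cp^{-d}\rfloor$ functions has VC dimension at most $d$, is $(p,\gamma/p^2)$-quasirandom, and has all pairwise distances in $[\delta-\gamma,\delta+\gamma]$.
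\end{theo}

Theorems \ref{theo:pack} and \ref{theo:lower} together give
\[
\lim_{\gamma\downarrow0}\ \limsup_{d\to\infty}M_\gamma(\delta,d)^{1/d}=\frac1p=\frac{1+\sqrt{1-2\delta}}{\delta}\qquad\text{for all } 0<\delta\le\frac12,
\]
and the same holds with $\liminf$ in place of $\limsup$. Applying Theorem \ref{theo:lower} at distances slightly above $\delta$ also shows that $\liminf_dM(\delta,d)^{1/d}\ge1/p$ for $\delta<1/2$. In particular, the constant $2e$ in \eqref{eq:haussler} cannot be replaced by anything smaller than $2$; the lower bound given in \cite{bll,gkm} is $1$. Whether packings that are far from equidistant can have a base larger than $1/p$ at some $\delta<1/2$ remains open.

\appendix

\section{High-Order Terms}

\subsection{Proof of Lemma \ref{lemm:upper}}

Take $T=\{1,\dots,t\}$ and fix $b\in\{0,1\}^T$. Let $\F^{(i)}$ be the set of functions that agree with $b$ at $X_1,\dots,X_i$, with $\F^{(0)}=\F$. Let $Y_i$ be the average of $\phi_f(X_i)$ over $f\in\F^{(i-1)}$, or zero if this set is empty. Then $|\F^{(i)}|=\pi(b_i)(1+z_iY_i)|\F^{(i-1)}|$, and so
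\[
D_T(b)=\prod_{i=1}^t(1+z_iY_i).
\]
Call step $i$ \emph{biased} if $|\F^{(i-1)}|\ge\kappa^2/\xi$ and $|Y_i|>\theta/2$. When the first of these conditions holds, \eqref{eq:second} gives $\EE[Y_i^2\mid X_1,\dots,X_{i-1}]\le2\xi$. Each step is thus biased with conditional probability at most $8\xi/\theta^2$, which is less than $1$ by \eqref{eq:P3}.

Suppose that $D_T(b)>e^{\theta k}$. Then $|\F^{(t)}|\ge Np^k\ge e^{10\theta k}\ge\kappa^2/\xi$, so the size condition holds at every step. A step that is not biased contributes a factor of at most $e^{\theta/2}$ to the product, and a biased step contributes at most $\kappa$. Hence at least $\theta k/(2\log\kappa)$ steps are biased. A union bound over $b$ and over the set of biased steps, followed by \eqref{eq:P3}, gives
\[
\PP\big[\|D_T\|>e^{\theta k}\big]\le4^k\,(8\xi/\theta^2)^{\theta k/(2\log\kappa)}\le e^{-k}.
\]

\subsection{Proof of Lemma \ref{lemm:dich}}

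Fix $b$ with $|D_{T,J}(b)|>e^{-\theta k}$. For $0\le t\le m$, put
\[
T_t=T\setminus(V_1\cup\dots\cup V_t),\qquad \alpha_t=e^{-\theta k(1+t/m)}.
\]
Let $t$ be the largest index for which there is a set $K$ with
\[
J\subseteq K\subseteq J\cup V_1\cup\dots\cup V_t\qquad\text{and}\qquad|D_{T_t,K}(b)|>\alpha_t .
\]
The index $0$ qualifies, so $t$ exists. If $t=m$, then $T_t=\emptyset$ and the first alternative holds.

Suppose that $t<m$. By \eqref{eq:expand},
\[
\alpha_t<\sum_{I\subseteq V_{t+1}}|D_{T_{t+1},K\cup I}(b)| .
\]
The terms smaller than $\sigma$ contribute at most $2^j\sigma\le\alpha_t/2$. By the maximality of $t$, no term exceeds $\alpha_{t+1}$. The family $\mathcal I$ of sets $I$ whose term is at least $\sigma$ therefore satisfies
\[
|\mathcal I|>\frac{\alpha_t}{2\alpha_{t+1}}=\tfrac12\,e^{\theta k/m}\ge\binom{k}{\le rs},
\]
by \eqref{eq:P2}. Since $|V_{t+1}|\le k$, the Sauer--Shelah lemma shows that $\mathcal I$ shatters a set $U\subseteq V_{t+1}$ of size $rs$. Split $U$ into parts $U_1,\dots,U_r$ of size $s$, and choose $I_a\in\mathcal I$ with $I_a\cap U=U_a$. The set $T'=T_{t+1}$, the restriction of $b$ to $T'$, and the sets $K_a=K\cup I_a$ form an active witness.

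\subsection{Proof of Lemma \ref{lemm:single}}

Because $f$ is binary, we have $p\,\phi_f^2=(1-p)+(1-2p)\phi_f$, and hence $1+P[\phi_f^2]\le(1+\xi)/p$. Separating the terms with $f=g$, we find that
\begin{align*}
\sum_{I\subseteq T}\EE\,D_{\emptyset,J\cup I}^2
&=\frac1{N^2}\sum_{f,g}P[\phi_f\phi_g]^{\,j}\,\big(1+P[\phi_f\phi_g]\big)^{|T|}\\
&\le2^k\xi^j+\frac{\kappa^{2j}}{N}\Big(\frac{1+\xi}{p}\Big)^k .
\end{align*}
The first term is at most $\kappa^{4k}\xi^s\le e^{-9\theta k}$, by \eqref{eq:P2} and \eqref{eq:P3}. The second is at most $e^{\theta k/2+\theta k-10\theta k}$, by \eqref{eq:P1}, \eqref{eq:size} and $\xi\le\theta$. The sum is thus at most $2e^{-8\theta k}$, and Markov's inequality gives the claim.

\subsection{Proof of Lemma \ref{lemm:witness}}

For each $a$, choose a set $U_a\subseteq K_a$ of $s$ elements that lie in none of the other sets $K_{a'}$. Since all these sets contain $J$, we have $U_a\cap J=\emptyset$. Let
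\[
W_a=T'\cup\big(K_a\setminus(J\cup U_a)\big)\subseteq T,\qquad E_a=\big\{|D_{T',K_a}(b)|\ge\sigma,\ \|D_{W_a}\|\le e^{\theta k}\big\}.
\]
By \eqref{eq:mono}, the event in the lemma is contained in $E_1\cap\dots\cap E_r$. The event $E_{a'}$ depends only on the points indexed by $T'\cup K_{a'}$, and this set is disjoint from $U_a$ whenever $a'\ne a$. By successive conditioning, it is enough to prove that
\begin{equation}\label{eq:goal}
\PP\big[E_a\mid X_i,\ i\notin U_a\big]\le2^{-j}e^{-\theta k}.
\end{equation}

Fix the points outside $U_a$. They determine $D_{W_a}$, so we may assume that $\|D_{W_a}\|\le e^{\theta k}$. We can write
\[
D_{T',K_a}(b)=\sum_fw_f\prod_{i\in U_a}\phi_f(X_i),\qquad w_f=\frac1N\prod_{i\in T'}\big(1+z_i\phi_f(X_i)\big)\prod_{i\in K_a\setminus U_a}\phi_f(X_i),
\]
where the weights are now fixed and $\sum_f|w_f|\le\kappa^{k+j}\le\kappa^{2k}$. To bound their squares, define functions $u_i$ on $\{0,1\}$ by
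\[
u_i(y)=\frac{\mathbf 1\{y=b_i\}}{\pi(b_i)^2}\ \text{ for } i\in T',\qquad u_i(y)=\Big(\frac{y-p}{p}\Big)^2\ \text{ for } i\in W_a\setminus T'.
\]
These are nonnegative, and their means under $\pi$ are $1/\pi(b_i)$ and $(1-p)/p$, both at most $1/p$. Bounding the factors indexed by $J$ by $\kappa$ and grouping the functions into cells, we obtain
\begin{align*}
\sum_fw_f^2&\le\frac{\kappa^{2j}}{N^2}\sum_f\prod_{i\in W_a}u_i(f(X_i))
=\frac{\kappa^{2j}}{N}\sum_{y\in\{0,1\}^{W_a}}\pi(y)\,D_{W_a}(y)\prod_{i\in W_a}u_i(y_i)\\
&\le\frac{\kappa^{2j}}{N}\,e^{\theta k}p^{-k}\le\kappa^{2j}e^{-9\theta k}.
\end{align*}
By \eqref{eq:second}, \eqref{eq:P2} and \eqref{eq:P3}, the conditional second moment of $D_{T',K_a}(b)$ is at most
\[
\xi^s\kappa^{4k}+\kappa^{2s+2j}e^{-9\theta k}\le2\kappa^{4j}e^{-9\theta k}.
\]
Dividing by $\sigma^2=4^{-j-1}e^{-4\theta k}$ bounds the left side of \eqref{eq:goal} by
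\[
8\cdot4^j\kappa^{4j}e^{-5\theta k}\le2^{-j}Re^{-5\theta k}\le2^{-j}e^{-\theta k}.
\]

\section{The Low-Degree Polynomial}

\subsection{Proof of Lemma \ref{lemm:extend}}

Renumber the indices so that $T$ is a final segment of $[n]$. By \eqref{eq:expand},
\[
\sum_{K\subseteq[n]\setminus T,\ |K|<j}z_K\,D_{T,K}(b)=\sum_{I\subseteq[n],\ |I\setminus T|<j}z_I\,D_{\emptyset,I}.
\]
On the right, the sets with $|I|<j$ contribute $Q(b)$. Group the remaining sets $I$ according to the set $J$ of their $j$ smallest elements. The condition $|I\setminus T|<j$ says exactly that $\max J\in T$. For such a $J$, the sets in its group are $J\cup I'$, where $I'$ is an arbitrary subset of $T_J=\{i\in[n]:i>\max J\}\subseteq T\setminus J$. By \eqref{eq:expand} again, the group contributes $z_JD_{T_J,J}(b)$. Hence
\[
Q(b)=\sum_{K\subseteq[n]\setminus T,\ |K|<j}z_K\,D_{T,K}(b)\ -\sum_{|J|=j,\ \max J\in T}z_J\,D_{T_J,J}(b).
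\]
The factors indexed by $T$ in \eqref{eq:D} are nonnegative, so $|D_{T,K}(b)|\le\kappa^jD_T(b)$ in the first sum. In the second, \eqref{eq:mono} gives $|D_{T_J,J}(b)|\le\|D_{T\setminus J,J}\|$. There are at most $\binom{n}{\le j}$ terms in all, and $\kappa^j\binom{n}{\le j}\le R$.

\subsection{Proof of Lemma \ref{lemm:pajor}}

We use induction on $n$. For $n=0$ the two sides are equal, since the empty set is shattered exactly when $\B$ is nonempty. For $n\ge1$, let $\B_0,\B_1\subseteq\{0,1\}^{n-1}$ be the two sections of $\B$ along the last coordinate, and let $\mathcal S_0,\mathcal S_1$ be the families of sets that they shatter. Then $\B$ shatters every set in $\mathcal S_0\cup\mathcal S_1$, and it shatters $A\cup\{n\}$ for every $A\in\mathcal S_0\cap\mathcal S_1$. Writing $\nu$ for the law of $S\cap[n-1]$, we get
\begin{align*}
\pi(\B)&\le(1-p)\,\nu(\mathcal S_0)+p\,\nu(\mathcal S_1)\\
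&\le(1-p)\,\nu(\mathcal S_0\cup\mathcal S_1)+p\,\nu(\mathcal S_0\cap\mathcal S_1)\le\PP[\B\text{ shatters }S].
\end{align*}
The first step is the induction hypothesis, and the second uses $p\le1-p$.

\section{Packing Numbers}\label{app:pack}

\subsection{Proof of Lemma \ref{lemm:reduce}}

Set
\[
a=p(1-p)-p_0(1-p_0)\in(0,\tfrac14),\qquad w=\xi p_0^2/2,\qquad\gamma=a^2w^4 .
\]
Let $\bar f$ be the average of the functions in $\F$. After relabeling, $\bar f\le1/2$ everywhere. For a subclass $\G$ with average $\bar g$ and $|\G|\ge1/\gamma$, the lower bound on distances gives
\begin{equation}\label{eq:plotkin}
\frac1{|\G|}\sum_{g\in\G}P[(g-\bar g)^2]=\frac1{2|\G|^2}\sum_{g,g'\in\G}\rho(g,g')\ge\frac{(1-\gamma)(\delta-\gamma)}2\ge\frac\delta2-\gamma .
\end{equation}
For $\G=\F$, the left side equals $v=P[\bar f(1-\bar f)]$. Using also the bound on the mean distance, we have $\delta/2-\gamma\le v\le(\delta+\gamma)/2$.

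Let $\F'$ consist of the functions with $P[(f-\bar f)^2]\le v+\gamma$. By Markov's inequality, $|\F'|\ge N\gamma/(v+\gamma)\ge\gamma N$. If $\G\subseteq\F'$ and $|\G|\ge1/\gamma$, then \eqref{eq:plotkin} implies that
\[
P[(\bar g-\bar f)^2]=\frac1{|\G|}\sum_{g\in\G}\Big(P[(g-\bar f)^2]-P[(g-\bar g)^2]\Big)\le v+\gamma-\frac\delta2+\gamma\le3\gamma .
\]
Consequently, for each measurable $h$ with $|h|\le1$, fewer than $2/\gamma$ functions $g\in\F'$ violate
\begin{equation}\label{eq:test}
|P[(g-\bar f)h]|\le2\sqrt\gamma .
\end{equation}
Indeed, otherwise at least $1/\gamma$ of them would violate it with the same sign, and their average would contradict the previous display, by the Cauchy--Schwarz inequality.

Next, we have
\[
p(1-p)-\gamma\le v\le p_0(1-p_0)+\tfrac14P(\bar f\ge p_0).
\]
As $\gamma\le a/2$, it follows that $P(\bar f\ge p_0)\ge2a$. The interval $[p_0,1/2]$ is covered by at most $1/w$ intervals $[q,q+w]$ with $q\in[p_0,1/2]$. For one of them, the set $A=\{q\le\bar f\le q+w\}$ has $P(A)\ge2aw$. Let $P'=P(\,\cdot\mid A)$. Applying \eqref{eq:test} to $h\mathbf 1_A$, we see that for each $|h|\le1$, fewer than $2/\gamma$ functions $g\in\F'$ violate
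\begin{equation}\label{eq:test2}
|P'[(g-q)h]|\le w+\frac{2\sqrt\gamma}{2aw}=2w\le\xi q^2 .
\end{equation}

Discard from $\F'$ the functions that violate \eqref{eq:test2} for $h=1$. Then repeatedly select a remaining function $f$, set it aside, and discard all remaining functions that violate \eqref{eq:test2} for $h=f-q$. The selected functions form a $(q,\xi)$-quasirandom class under $P'$. Since $N\ge4/\gamma^2$, their number is at least
\[
\frac{\gamma N-2/\gamma}{1+2/\gamma}\ge\frac{\gamma N/2}{3/\gamma}=\frac{\gamma^2N}{6}.
\]

\subsection{Proof of Theorem \ref{theo:pack}}

We may assume that $\eta\le1$. Put $p_0=pe^{-\eta/4}$ and $\theta=\eta/40$. Take $\xi$ from Theorem \ref{theo:main}, and then $\gamma$ from Lemma \ref{lemm:reduce}. Suppose that a $(\delta,\gamma)$-packing has size $N>e^{\eta d}p^{-d}$, and let $k=d+1$. For large $d$, Lemma \ref{lemm:reduce} provides a $(q,\xi)$-quasirandom subclass, with $p_0\le q\le1/2$, whose size is at least
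\[
\frac{\gamma^2}{6}\,e^{\eta d}p^{-d}\ge e^{\eta k/2}p^{-k}=e^{10\theta k}p_0^{-k}\ge e^{10\theta k}q^{-k}.
\]
By Theorem \ref{theo:main}, this subclass shatters $d+1$ points. The packing therefore has VC dimension greater than $d$.

\section{Lower Bounds}

\subsection{Proof of Theorem \ref{theo:lower}}

Choose an integer $L\ge2$ with $2p^{-2}e^{-\gamma^2L/8}\le1/4$, and put $c=1/(2eL)$ and $N=\lfloor cp^{-d}\rfloor$. Let $P$ be uniform on a set $\X$ of $Ld$ points. Draw $N$ functions on $\X$ whose values are independent and equal to $1$ with probability $p$.

By Hoeffding's inequality, with probability at least $1-2N^2e^{-\gamma^2Ld/8}\ge3/4$, every function and every pair of functions satisfy
\[
|P[f]-p|\le\gamma/4\qquad\text{and}\qquad|P[fg]-p^2|\le\gamma/4 .
\]
These bounds make the class $(p,\gamma/p^2)$-quasirandom. Since $\rho(f,g)=P[f]+P[g]-2P[fg]$, they also place all distances within $\gamma$ of $\delta$. In particular, the $N$ functions are distinct.

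If $d+1$ points are shattered, then there are $d+1$ different functions such that the $i$-th equals $1$ at all these points except the $i$-th. The probability that this happens for some set of $d+1$ points is at most
\[
\binom{Ld}{d+1}\,(Np^d)^{d+1}\le(eLc)^{d+1}\le\frac14 .
\]
With probability at least $1/2$, the random class thus has all the required properties.

\end{document}
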